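# Spectral projections for arbitrary spectral subsets: universal remainder bounds and the sharp rotation angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Polonik bound the remainder in the first-order expansion of a spectral projection under a weighted perturbation. Their constants grow with the number of distinct selected eigenvalues or with their spread. We remove this dependence in both the operator and Hilbert–Schmidt norms, on the full range in which the spectral gap is guaranteed to stay open. In operator norm we obtain expansions of every order, for a larger class of weights. For unweighted perturbations we determine the optimal bound on the rotation angle: $\theta\le\frac\pi2\|E\|/\gamma$ whenever $\|E\|<\gamma/2$, where $\gamma$ is the gap. This solves the subspace perturbation problem of Kostrykin, Makarov and Motovilov for general self-adjoint perturbations.

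## 1. Known and new results

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and $\operatorname{Re}X=(X+X^*)/2$. Hilbert spaces are complex; the real case follows by complexification.

Throughout, $H$ is self-adjoint and
$$\operatorname{spec}H=\sigma\cup\Sigma,\qquad \gamma=\operatorname{dist}(\sigma,\Sigma)>0,$$
with both sets nonempty. The two sets may interlace arbitrarily. The perturbation $E$ is bounded and self-adjoint. Put
$$\hat H=H+E,\qquad P=1_\sigma(H),\qquad Q=I-P.$$
The perturbed projection $\hat P$ is specified in each setting below. The maximal angle is $\theta=\arcsin\|\hat P-P\|$.

### 1.1 The compact setting

In the setting of [BP], $H$ and $\hat H$ are compact and nonnegative. Their orthonormal eigenpairs $(\lambda_k,\psi_k)$ and $(\hat\lambda_k,\hat\psi_k)$ are listed in nonincreasing order of eigenvalues. For a finite index set $\mathcal J$, one takes $\sigma=\{\lambda_k:k\in\mathcal J\}$ and assumes $\lambda_\ell\in\Sigma$ for $\ell\notin\mathcal J$. Then $\hat P$ is the projection onto $\operatorname{span}\{\hat\psi_k:k\in\mathcal J\}$.

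The first-order term is the self-adjoint operator $S$ determined by
$$PSP=QSQ=0,\qquad (\lambda_k-H)S\psi_k=QE\psi_k\quad(k\in\mathcal J).$$
Set
$$w(x)=\max\{\gamma,\operatorname{dist}(x,\sigma)\},\qquad G=w(H),\qquad W=G^{-1/2}EG^{-1/2}.$$
The weighted perturbation quantities of [BP] are
$$\alpha=\|W\|,\qquad \beta=\|QWP\|_2 .$$
One has $\alpha\le\|E\|/\gamma$, and $\alpha$ can be much smaller.

### 1.2 Previous results

**Weighted expansions.** Let $D$ be the number of points of $\sigma$, and put $\kappa=\min\{D,\,1+2\operatorname{diam}\sigma/(\pi\gamma)\}$. The main theorem of Bae and Polonik [BP, Theorem 3.4] states that
$$\|\hat P-P-S\|\le(8\kappa+32)\alpha^2$$
and that, for $\alpha\le1/4$,
$$\|\hat P-P-S\|_2\le\Big(\tfrac{112}{9}\sqrt D+16\Big)\alpha\beta .$$
For $\alpha\le 1/4$ they also bound the eigenvector remainder by $(\frac{74}9\sqrt D+8)\alpha\beta$, and the remainder for the sum of the eigenvalues by $(\frac52\gamma+4\operatorname{diam}\sigma)\beta^2$ [BP, Theorems 3.7 and 3.12]. These are the best weighted bounds I know for general $\mathcal J$.

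The weighted condition is due to Wahl [W]. Expansions of every order are known for one simple eigenvalue [W] and for one multiple eigenvalue [SW]. For an interval $\mathcal J$, Jirak and Wahl [JW] proved
$$\|\hat P-P-S\|_2\le20\sqrt2\min(|\mathcal J|,|\mathcal J^c|)\,\alpha^2.$$

**The subspace perturbation problem.** This problem originates in [KMM] and is formulated in [S2] as two questions.

1. What is the largest $c_{\rm opt}\le 1/2$ such that $\|E\|<c_{\rm opt}\gamma$ always implies $\theta<\pi/2$?
2. What is the best function $f$ in the estimate $\theta\le f(\|E\|/\gamma)$?

It was conjectured that $c_{\rm opt}=1/2$. Building on the linear estimate of [BDM], the successive lower bounds were $0.3889$ [KMM], $0.4323$ [MS], $0.4541$ [AM] and $0.4548$ [S2]. Seelmann's bound for $f$ in [S2] equals $\frac12\arcsin(\pi x)$ for $x\le4/(\pi^2+4)$ and reaches $\pi/2$ at $x=0.4548\ldots$. I know of no later improvement. The result for general spectral sets in the recent paper [BM] assumes $\theta<\pi/2$.

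### 1.3 New results

**Theorem A.** *In the compact setting, $\|\hat P-P-S\|\le4\sqrt5\,\alpha^2$ for every value of $\alpha$. If $\alpha<1/2$, the following hold.*

*(a) Operator norm:*
$$\tan\theta\le2\alpha,\qquad \|\hat P-P-S\|\le\frac{4\alpha^2}{\sqrt{1-4\alpha^2}}.$$

*(b) Hilbert–Schmidt norm:*
$$\|\hat P-P-S\|_2\le\frac{4\alpha\beta}{1-2\alpha}.$$

*(c) Eigenvectors:*
$$\Big(\sum_{k\in\mathcal J}\|\hat\psi_k-(I+S)P\hat\psi_k\|^2\Big)^{1/2}\le\frac{2\sqrt2\,\alpha\beta}{1-2\alpha}.$$

*(d) Eigenvalues: let $(\mu_k)_{k\in\mathcal J}$ be the eigenvalues of $P\hat HP$ on $\operatorname{Ran}P$, in nonincreasing order. Then*
$$\sum_{k\in\mathcal J}|\hat\lambda_k-\mu_k|\le\frac{\gamma\beta^2}{1-2\alpha},\qquad \Big(\sum_{k\in\mathcal J}|\hat\lambda_k-\mu_k|^2\Big)^{1/2}\le\frac{\gamma\alpha\beta}{1-2\alpha}.$$
*In particular, $\big|\sum_{k\in\mathcal J}(\hat\lambda_k-\lambda_k)-\operatorname{tr}(PE)\big|\le\gamma\beta^2/(1-2\alpha)$.*

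Thus $D$ and $\operatorname{diam}\sigma$ disappear from all four bounds quoted from [BP], and the constants are smaller even when $D=1$.

Part (a) is a case of a more general theorem. For bounded $H$, call a continuous function $r:\operatorname{spec}H\to(0,\infty)$ *admissible* if
$$r(x)+r(y)\le|x-y|\qquad(x\in\sigma,\ y\in\Sigma).$$
For small $t$, let $P(t)=\sum_{n\ge0}t^nP_n$ be the spectral projection of $H+tE$ for the part of the spectrum near $\sigma$.

**Theorem B.** *Let $H$ be bounded, let $r$ be admissible, and put $\delta=\|r(H)^{-1/2}E\,r(H)^{-1/2}\|$. Then $\|P_n\|\le\delta^n$ for all $n\geq1$.*

*If $\delta<1$, let $\hat P$ be the spectral projection of $\hat H$ for $\bigcup_{x\in\sigma}(x-r(x),x+r(x))$. Then*
$$\tan\theta\le\delta,\qquad \Big\|\hat P-\sum_{n<p}P_n\Big\|\le\frac{\delta^p}{\sqrt{1-\delta^2}}\quad(p\ge1).$$

The choice $r=w/2$ is admissible and gives $\delta=2\alpha$. One may also let $r(x)$ be half the distance from $x$ to the *other* spectral set. This gives $\delta\le2\alpha$, because it also discounts the perturbation at points of $\sigma$ far from $\Sigma$.

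**Theorem C.** *Let $H$ be possibly unbounded, and let $\|E\|<\gamma/2$. Let $\hat P$ be the spectral projection of $\hat H$ for the open $\gamma/2$-neighbourhood of $\sigma$. Then*
$$\theta\le\frac\pi2\,\frac{\|E\|}{\gamma}.$$
*Equality is attained for every value of $\|E\|/\gamma\in[0,1/2)$. Hence $c_{\rm opt}=1/2$ and $f(x)=\pi x/2$.*

Sections 2–4 prove Theorems B and A. Section 5 proves Theorem C by an independent argument. Section 6 discusses the sharpness of Theorem A, and Section 7 treats the application in [BP] to kernel Gram matrices.

## 2. A positivity theorem

In this section $H$ is bounded and $r$ is admissible. Put $T=2P-I$. Let $B_x\subset\mathbb C$ be the open disc with centre $x$ and radius $r(x)$. By admissibility, the open sets
$$\Omega_+=\bigcup_{x\in\sigma}B_x,\qquad \Omega_-=\bigcup_{x\in\Sigma}B_x$$
are disjoint.

Let $V$ be a bounded operator, **not necessarily self-adjoint**, with
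$$\eta:=\|r(H)^{-1/2}Vr(H)^{-1/2}\|<1,$$
and put $A=H+V$. We have
$$z-A=r(H)^{1/2}\big[(z-H)r(H)^{-1}-r(H)^{-1/2}Vr(H)^{-1/2}\big]r(H)^{1/2}.\tag{1}$$
The bracket is invertible if $\min_x|z-x|/r(x)>\eta$. Therefore
$$\operatorname{spec}A\subset\bigcup_{x\in\operatorname{spec}H}\{z:|z-x|\le\eta r(x)\}\subset\Omega_+\cup\Omega_-.\tag{2}$$
Let $\Pi$ be the Riesz projection of $A$ for its spectrum in $\Omega_+$.

**Proposition 1.** $\operatorname{Re}\big(T(2\Pi-I)\big)\ge0$.

We construct a rational function $F$ with $\operatorname{Re}(TF(A))\ge0$. The classical tools are the positivity of Pick–Loewner kernels and Lyapunov's inertia argument.

**Proof.** *Step 1: rational Pick functions.* Let $K$ be a finite union of bounded real intervals. Up to finitely many points, $K=\bigcup_{j=1}^m[a_j,b_j]$ with $a_1<b_1<\dots<a_m<b_m$. For nonreal $z$, define
$$F_K(z)=\exp\int_K\frac{dt}{t-z}=\prod_{j=1}^m\frac{b_j-z}{a_j-z}=1+\sum_{j=1}^m\frac{c_j}{a_j-z},$$
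with $F_\emptyset=1$. The coefficients are positive:
$$c_j=(b_j-a_j)\prod_{i\ne j}\frac{b_i-a_j}{a_i-a_j}>0.$$
Consequently
$$L_K(z,u):=\frac{F_K(z)-\overline{F_K(u)}}{z-\bar u}=\sum_j\frac{c_j}{(a_j-z)(a_j-\bar u)}\tag{3}$$
is a positive semidefinite kernel on the upper half-plane.

From now on, $K$ is the closure of $\Omega_-\cap\mathbb R$. It has finitely many components, because it is bounded and $\min r>0$. The symbols $F,L,a_j,c_j$ refer to this $K$. The poles $a_j$ lie outside $\Omega_+\cup\Omega_-$, so $F(A)$ is defined.

*Step 2: a family of positive forms.* Fix $x\in\operatorname{spec}H$. Put $\rho=r(x)$ if $x\in\sigma$, and $\rho=-r(x)$ if $x\in\Sigma$. Define a Hermitian form on $\mathbb C^{m+1}$ by
$$q_x(\xi)=\sum_{j=1}^m c_j\Big(|(a_j-x)\xi_j-\xi_0|^2-\rho^2|\xi_j|^2\Big)+2\rho\operatorname{Re}\Big[\Big(\xi_0+\sum_{j=1}^m c_j\xi_j\Big)\overline{\xi_0}\Big].$$
We claim that $q_x\ge0$.

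Let $e(z)=(1,(a_1-z)^{-1},\dots,(a_m-z)^{-1})$. Since $(a_j-x)e_j(z)-1=(z-x)e_j(z)$, the associated sesquilinear form satisfies
$$q_x(e(z),e(u))=\big((z-x)(\bar u-x)-\rho^2\big)L(z,u)+\rho\big(F(z)+\overline{F(u)}\big).\tag{4}$$
This holds for all $z,u$ other than the poles, with $L$ given by the sum in (3).

If $x\in\sigma$, the interval $B_x\cap\mathbb R$ is disjoint from $K$, and we let $K_x$ be $K$ with this interval added. If $x\in\Sigma$, the interval is contained in $K$, and we let $K_x$ be $K$ with it removed. In both cases
$$F_{K_x}(z)=F(z)\,\frac{z-x-\rho}{z-x+\rho}.$$
Using the identities
$$(z-x\mp\rho)(\bar u-x\pm\rho)=(z-x)(\bar u-x)-\rho^2\pm\rho(z-\bar u),$$
we see that, for $z,u$ in the upper half-plane, (4) equals
$$(z-x+\rho)\,L_{K_x}(z,u)\,\overline{(u-x+\rho)}.$$
By Step 1 this is a positive semidefinite kernel. The coordinates of $e$ are linearly independent functions, so the vectors $e(z)$ with $\operatorname{Im}z>0$ span $\mathbb C^{m+1}$. This proves the claim.

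For $z=u\in B_x$, the first term on the right of (4) is strictly negative. Since $q_x\geq0$, it follows that $\rho\operatorname{Re}F(z)>0$. Thus
$$\operatorname{Re}F>0\ \text{ on }\Omega_+,\qquad \operatorname{Re}F<0\ \text{ on }\Omega_-.\tag{5}$$

*Step 3: an operator inequality.* The matrix of $q_x/r(x)$ is positive semidefinite and continuous in $x\in\operatorname{spec}H$. By the spectral theorem we may substitute $H$ for $x$. The function $\rho/r(x)$ then becomes $T$. So, for all vectors $\xi_0,\dots,\xi_m$ in the Hilbert space,
$$\sum_jc_j\Big(\big\|r(H)^{-1/2}\big((a_j-H)\xi_j-\xi_0\big)\big\|^2-\|r(H)^{1/2}\xi_j\|^2\Big)+2\operatorname{Re}\Big\langle T\Big(\xi_0+\sum_jc_j\xi_j\Big),\xi_0\Big\rangle\ge0.$$
Choose $\xi_0=v$ and $\xi_j=(a_j-A)^{-1}v$. Then
$$(a_j-H)\xi_j-\xi_0=V\xi_j,\qquad \xi_0+\sum_jc_j\xi_j=F(A)v.$$
Also $\|r(H)^{-1/2}V\xi_j\|\le\eta\|r(H)^{1/2}\xi_j\|$, so the first sum is nonpositive. Hence
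$$\operatorname{Re}\langle TF(A)v,v\rangle\ge0\quad\text{for all }v.\tag{6}$$

*Step 4: inertia.* Put $v(s)=e^{-sF(A)}v$. By (6), the function $s\mapsto\langle Tv(s),v(s)\rangle$ is nonincreasing.

If $v\in\operatorname{Ran}\Pi$, then (5) and the spectral mapping theorem give $v(s)\to0$ as $s\to+\infty$. So $\langle Tv,v\rangle\ge0$. If $v\in\ker\Pi$, then $v(s)\to0$ as $s\to-\infty$, so $\langle Tv,v\rangle\le0$.

Write an arbitrary vector as $v=v_++v_-$ with $v_+\in\operatorname{Ran}\Pi$ and $v_-\in\ker\Pi$. Then
$$\operatorname{Re}\langle T(2\Pi-I)v,v\rangle=\operatorname{Re}\langle T(v_+-v_-),v_++v_-\rangle=\langle Tv_+,v_+\rangle-\langle Tv_-,v_-\rangle\ge0.\qquad\square$$

## 3. Proof of Theorem B

We use the operator Herglotz theorem, combined with Naimark's dilation theorem, in the following standard form. Suppose that $\Phi$ is an operator-valued holomorphic function on the unit disc, with $\Phi(0)=I$ and $\operatorname{Re}\Phi\ge0$. Then there are an isometry $Y$ into a Hilbert space and a unitary $U$ on that space such that
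$$\Phi(\zeta)=Y^*(I+\zeta U)(I-\zeta U)^{-1}Y.\tag{7}$$

We may assume $\delta>0$. For $|\zeta|<1$, let $\Pi(\zeta)$ be the projection of Section 2 for $V=\zeta E/\delta$. By (2) it is holomorphic in $\zeta$, and its Taylor series is $\sum_n(\zeta/\delta)^nP_n$. By Proposition 1, the function
$$\Phi(\zeta)=T(2\Pi(\zeta)-I)$$
has a representation (7). Comparing coefficients gives
$$TP_n=\delta^n\,Y^*U^nY\qquad(n\ge1).$$
In particular $\|P_n\|\le\delta^n$.

Now suppose $\delta<1$, so that $\hat P=\Pi(\delta)$. Put
$$\Delta=\hat P-P,\qquad \hat T=2\hat P-I,\qquad R_p=\hat P-\sum_{n<p}P_n.$$
Summing the series gives
$$TR_p=\delta^p\,Y^*U^p(I-\delta U)^{-1}Y.\tag{8}$$
The operators $T$ and $\hat T$ are self-adjoint unitaries, and $\hat T-T=2\Delta$. Squaring this identity gives
$$\operatorname{Re}(T\hat T)=I-2\Delta^2.\tag{9}$$
Take real parts in (7) at $\zeta=\delta$. For a unit vector $v$ we get
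$$(1-\delta^2)\|(I-\delta U)^{-1}Yv\|^2=\operatorname{Re}\langle T\hat Tv,v\rangle=1-2\|\Delta v\|^2.$$
With (8), this yields
$$\|R_pv\|^2\le\frac{\delta^{2p}}{1-\delta^2}\big(1-2\|\Delta v\|^2\big),$$
which proves the remainder bound. For $p=1$ we have $R_1=\Delta$, and the inequality rearranges to $\|\Delta v\|^2\le\delta^2/(1+\delta^2)$. This is $\tan\theta\le\delta$. $\square$

## 4. Proof of Theorem A

Rescale so that $\gamma=1$. Then $G\ge I$ and $GP=P$. Take $r=w/2$, so that $\delta=2\alpha$.

Differentiating $P(t)^2=P(t)$ and $[H+tE,P(t)]=0$ at $t=0$ shows that $P_1=S$ and
$$[H,S]=-[E,P].\tag{10}$$

For $\alpha<1/2$, the two definitions of $\hat P$ agree. Indeed, the ordered eigenvalues of $H+tE$ are continuous in $t\in[0,1]$. By (2) they stay in $\Omega_+\cup\Omega_-$, so exactly those with index in $\mathcal J$ lie in $\Omega_+$. In infinite dimension $0\in\Sigma$, so the kernel does not contribute.

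**Part (a) and the global bound.** Part (a) is Theorem B with $p=2$. Write $R=\hat P-P-S$. If $\delta\le2/\sqrt5$, then (a) gives $\|R\|\le\sqrt5\,\delta^2$.

For every $\delta$ we have $\|S\|\le\delta$ and $\|\Delta\|\le\delta$; the latter is trivial when $\delta\ge1$. So for $\delta\ge2/\sqrt5$ we get $\|R\|\le2\delta\le\sqrt5\,\delta^2$.

**A weighted estimate.** Assume from now on that $\alpha<1/2$. We need the estimate
$$N:=\|G^{1/2}Q\hat P\|_2\le\frac\beta{1-2\alpha}.\tag{11}$$
It is due to Wahl [W] for a simple eigenvalue and appears in [BP] in general. We recall the proof.

By (2), $\operatorname{dist}(\hat\lambda_k,\sigma)\le\alpha$ for $k\in\mathcal J$. Hence $|\hat\lambda_k-y|\ge(1-\alpha)w(y)$ for $y\in\Sigma$. From $(\hat\lambda_k-H)Q\hat\psi_k=QE\hat\psi_k$ we obtain
$$(1-\alpha)N\le\|G^{-1/2}QE\hat P\|_2=\|QWP\hat P+QWQ\,G^{1/2}Q\hat P\|_2\le\beta+\alpha N.$$
This proves (11).

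**Parts (b) and (c).** We show that each of the four blocks of $R$ has Hilbert–Schmidt norm at most $2\alpha N$. Put $\hat Q=I-\hat P$. Since $P$ and $\hat P$ have the same finite rank,
$$\|P\hat Q\|_2^2=|\mathcal J|-\operatorname{tr}(P\hat P)=\|Q\hat P\|_2^2\le N^2.$$

The diagonal blocks are
$$PRP=-(P\hat Q)(\hat QP),\qquad QRQ=(Q\hat P)(\hat PQ).$$
By (a), both $\|\hat QP\|$ and $\|\hat PQ\|$ are at most $\|\Delta\|\le2\alpha$. So these two blocks satisfy the claim.

For the off-diagonal blocks, combine (10) with $[H,\hat P]=-[E,\hat P]$ to get $RH-HR=E\Delta-\Delta E$. Thus, for $k\in\mathcal J$,
$$(\lambda_k-H)QR\psi_k=Q(E\Delta-\Delta E)\psi_k.$$
For $y\in\Sigma$ we have $|\lambda_k-y|\ge w(y)\ge w(y)^{1/2}\ge1$. Therefore
$$\begin{aligned}\|QRP\|_2&\le\|G^{-1/2}QE\Delta P\|_2+\|Q\Delta EP\|_2\\&\le\alpha\big(\|G^{1/2}\Delta P\|_2+\|G^{1/2}\Delta Q\|_2\big)\le\sqrt2\,\alpha\|G^{1/2}\Delta\|_2.\end{aligned}$$
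Since $P\Delta=-P\hat Q$ and $Q\Delta=Q\hat P$,
$$\|G^{1/2}\Delta\|_2^2=\|P\hat Q\|_2^2+N^2\le2N^2.$$
Hence $\|PRQ\|_2=\|QRP\|_2\le2\alpha N$.

It follows that $\|R\|_2\le4\alpha N$ and $\|QR\|_2\le2\sqrt2\,\alpha N$. By (11), the first inequality gives (b). The second gives (c), because $SP=QS$ implies
$$\hat\psi_k-(I+S)P\hat\psi_k=QR\hat\psi_k\qquad(k\in\mathcal J).$$

**Part (d).** This is a weighted analogue of quadratic residual bounds such as those in [Ma]. Put $E_o=PEQ+QEP$ and
$$H_t=\hat H-(1-t)E_o=\tfrac{1+t}2\hat H+\tfrac{1-t}2T\hat HT\qquad(0\le t\le1).$$
Each $H_t$ is compact and nonnegative. As a perturbation of $H$, it has weighted quantities $\alpha_t\le\alpha$ and $\beta_t=t\beta$. Let $\lambda_k(t)$ be its ordered eigenvalues and $\hat P_t$ its projection for $\mathcal J$. By (11),
$$N_t:=\|G^{1/2}Q\hat P_t\|_2\le\frac{t\beta}{1-2\alpha}.$$

The operator $H_0$ commutes with $P$, and hence so does $\hat P_0$. By (a), $\|\hat P_0-P\|<1$. Therefore $\hat P_0=P$, and $\lambda_k(0)=\mu_k$ for $k\in\mathcal J$.

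The functions $\lambda_k(t)$ are Lipschitz. By Rellich's theorem on analytic eigenvectors [Ka, Chapters II and VII], for almost every $t$ there is an orthonormal basis $(u_k)_{k\in\mathcal J}$ of $\operatorname{Ran}\hat P_t$ with $\lambda_k'(t)=\langle E_ou_k,u_k\rangle$. These derivatives are therefore the diagonal entries of
$$\hat P_tE_o\hat P_t=Z_t+Z_t^*,\qquad Z_t=(G^{1/2}Q\hat P_t)^*(QWP)\hat P_t.$$
We have $\|Z_t\|_1\le\beta N_t$ and $\|Z_t\|_2\le\alpha N_t$. So the vector $(\lambda_k'(t))_{k\in\mathcal J}$ has $\ell^1$ norm at most $2\beta N_t$ and $\ell^2$ norm at most $2\alpha N_t$. Integrating over $[0,1]$ proves both inequalities.

The last assertion follows from $\sum_{k\in\mathcal J}\mu_k=\sum_{k\in\mathcal J}\lambda_k+\operatorname{tr}(PE)$. $\square$

## 5. Proof of Theorem C

We first prove a nonlinear version of Bohr's inequality for functions without low frequencies. Comparison with a triangular wave and counting sign changes is a classical method for the linear inequality; see [Hö]. The last step of the proof is the Sturm–Hurwitz argument.

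**Lemma 2.** *Let $n\geq1$ be an integer, and let $g:\mathbb R/2\pi\mathbb Z\to[-\pi/2,\pi/2]$ be $L$-Lipschitz with $L<n$. Suppose that $\sin g$ is orthogonal to all trigonometric polynomials of degree less than $n$. Then $g(0)\le\pi L/(2n)$.*

**Proof.** Suppose not, and choose $M\in(L,n)$ with $g(0)>\pi M/(2n)$. Define
$$g_0(s)=M\Big(\frac\pi{2n}-\operatorname{dist}\big(s,\tfrac{2\pi}n\mathbb Z\big)\Big).$$
Then $|g_0|<\pi/2$ and $g_0(s+\pi/n)=-g_0(s)$. So all frequencies of $\sin g_0$ are odd multiples of $n$. Consequently $h=\sin g-\sin g_0$ is orthogonal to all trigonometric polynomials of degree less than $n$. Also, $h$ has the same sign as $g-g_0$.

Since $M>L$, the function $g-g_0$ is strictly monotone on each of the $2n$ arcs $[j\pi/n,(j+1)\pi/n]$. On the two arcs adjacent to $0$,
$$g(s)-g_0(s)\ge g(0)-\frac{\pi M}{2n}+(M-L)|s|>0.$$
Hence $h$ has at most $2n-2$ zeros on the circle.

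Let $s_1,\dots,s_{2k}$ be the points where $h$ changes sign. Their number is even, and $k\le n-1$. The function
$$\tau(s)=\prod_{j=1}^{2k}\sin\frac{s-s_j}2$$
is a trigonometric polynomial of degree $k$, with $\tau=1$ if $k=0$. The product $h\tau$ has constant sign and is not identically zero. This contradicts $\int h\tau=0$. $\square$

The next proposition replaces the classical bound $\frac\pi2\|V\|/d$, which goes back to [BDM], by its sine.

**Proposition 3.** *Let $A$ be self-adjoint, let $V$ be bounded and self-adjoint, and put $B=A+V$. Let $X,Y\subset\mathbb R$ be Borel sets with $\operatorname{dist}(X,Y)\ge d>\|V\|$. Then*
$$\|1_X(A)\,1_Y(B)\|\le\sin\frac{\pi\|V\|}{2d}.$$

**Proof.** Take unit vectors $u\in\operatorname{Ran}1_X(A)$ and $v\in\operatorname{Ran}1_Y(B)$. Let $n$ be an integer so large that
$$L:=n\|V\|/d+2<n.$$
By functional calculus, define $A'=\lfloor nA/d\rfloor$ and $B'=\lfloor nB/d\rfloor$. These operators have integer spectrum and the same domain, and $\|A'-B'\|\le L$.

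Consider the $2\pi$-periodic function
$$\phi(s)=\operatorname{Re}\langle e^{isA'}u,e^{isB'}v\rangle.$$
For $x\in X$ and $y\in Y$ we have $|\lfloor nx/d\rfloor-\lfloor ny/d\rfloor|\ge n$. Expand $u$ and $v$ in the eigenspaces of $A'$ and $B'$. This exhibits $\phi$ as a uniform limit of trigonometric polynomials whose frequencies all have modulus at least $n$. So $\phi$ is orthogonal to trigonometric polynomials of degree less than $n$.

The curve $c(s)=e^{-isB'}e^{isA'}u$ lies on the unit sphere and is $L$-Lipschitz in norm. For $u$ in the common domain this follows from
$$c'(s)=ie^{-isB'}(A'-B')e^{isA'}u,$$
and for general $u$ it follows by density.

The geodesic distance on the unit sphere is $\arccos\operatorname{Re}\langle\cdot,\cdot\rangle$, and it is at most the length of any connecting curve on the sphere. By the triangle inequality, the distance $\arccos\phi(s)$ from $c(s)$ to $v$ is an $L$-Lipschitz function of $s$. Hence $g=\arcsin\phi$ is $L$-Lipschitz.

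Lemma 2 gives $\operatorname{Re}\langle u,v\rangle\le\sin(\pi L/(2n))$. Let $n\to\infty$, and take the supremum over $u$ and $v$. $\square$

**The upper bound in Theorem C.** We use the reflection device of Davis and Kahan [DK], which was applied to general spectral sets in [S1]. Put $\varepsilon=\|E\|/\gamma<1/2$, $T=2P-I$ and $\hat T=2\hat P-I$.

The reflection $\hat T$ commutes with $\hat H$ and preserves its domain. Hence
$$H':=\hat TH\hat T=H+E-\hat TE\hat T.$$
Thus $\|H'-H\|\le2\varepsilon\gamma<\gamma$ and $1_\sigma(H')=\hat TP\hat T$. Proposition 3 gives
$$\|Q\hat TP\|=\|1_\Sigma(H)1_\sigma(H')\|\le\sin\pi\varepsilon.$$

The unitary $T\hat T$ has skew-adjoint part $P\hat TQ-Q\hat TP$, whose norm is $\|Q\hat TP\|$. By (9), its real part is $I-2\Delta^2$. Therefore
$$(I-2\Delta^2)^2\ge(\cos^2\pi\varepsilon)\,I.$$
The smallest spectral value of $I-2\Delta^2$ is $\cos2\theta$. So
$$|\cos2\theta|\ge\cos\pi\varepsilon>0.\tag{12}$$

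To determine the sign, replace $E$ by $tE$ with $0\le t\le1$. Call the resulting projection $P(t)$ and the resulting angle $\theta(t)$. The spectrum of $H+tE$ near $\sigma$ and the spectrum of $H+t'E$ near $\Sigma$ are at distance at least $\gamma-2\|E\|>0$. Proposition 3 and the standard identity
$$\|P(t)-P(t')\|=\max\{\|P(t)(I-P(t'))\|,\ \|(I-P(t))P(t')\|\}$$
show that $P(t)$ is norm continuous.

So $\cos2\theta(t)$ is continuous and equals $1$ at $t=0$. By (12), applied to $tE$, it never vanishes. Hence $\cos2\theta\ge\cos\pi\varepsilon$, that is, $\theta\le\pi\varepsilon/2$.

**Equality.** On $L^2(\mathbb R/2\pi\mathbb Z)$, take
$$H=-i\,d/ds,\qquad\sigma=2\mathbb Z,\qquad\Sigma=2\mathbb Z+1.$$
Then $\gamma=1$, and $T$ is translation by $\pi$. Let $g(s)=\varepsilon(\pi/2-|s|)$ for $|s|\le\pi$, and let $E$ be multiplication by $g'$. Then $\|E\|=\varepsilon$ and $\hat H=e^{-ig}He^{ig}$.

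Since $g(s+\pi)=-g(s)$, we get $\hat T=e^{-ig}Te^{ig}=e^{-2ig}T$. Therefore
$$\|\hat P-P\|=\tfrac12\max|e^{-2ig}-1|=\sin(\pi\varepsilon/2).\qquad\square$$

## 6. Sharpness

**Theorem C is also optimal for matrices.** In the last example, let $E_m$ be the compression of $E$ to the Fourier modes $|k|\le m$. Then $\|E_m\|\le\varepsilon$ and $E_m\to E$ strongly. So $H+E_m\to H+E$ in the strong resolvent sense.

The perturbed projections $\hat P^{(m)}$ and $\hat P$ are obtained by applying one fixed bounded continuous function to these operators. Hence $\hat P^{(m)}\to\hat P$ strongly, and
$$\liminf_m\|\hat P^{(m)}-P\|\ge\sin(\pi\varepsilon/2).$$
Each perturbation $E_m$ acts on a finite-dimensional reducing subspace of $H$, so these are matrix examples.

**Theorem A(a).** After adding a multiple of the identity, these matrices belong to the compact setting, with $G=I$ and $\alpha\le\varepsilon$. The block-diagonal part of $R=\hat P-P-S$ is $-T\Delta^2$, so $\|R\|\ge\|\Delta\|^2$. Thus the leading constant $4$ in (a) cannot be replaced by a number below $\pi^2/4$.

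**Theorem A(b)–(d).** Take
$$H=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad E=\begin{pmatrix}-a&b\\b&a\end{pmatrix},\qquad\mathcal J=\{1\}.$$
Then $\gamma=1$, $\alpha=\sqrt{a^2+b^2}$ and $\beta=|b|$. Fix $0<a<1/2$ and let $b\downarrow0$. The off-diagonal entry of $\hat P$ is $b/(1-2a)+O(b^3)$, and that of $S$ is $b$. Hence
$$\|R\|_2\sim\frac{2\sqrt2\,ab}{1-2a},\qquad\|QR\hat\psi_1\|\sim\frac{2ab}{1-2a},\qquad\hat\lambda_1-\mu_1\sim\frac{b^2}{1-2a}.$$
So, for every $\alpha\in(0,1/2)$, parts (b) and (c) are optimal up to a factor $\sqrt2$. The first inequality in (d) has the optimal constant.

**The threshold.** With $b=0$ and $a$ slightly above $1/2$, we have $\beta=0$, $S=0$ and $\hat P=Q$. So the condition $\alpha<1/2$ cannot be relaxed to any larger threshold. This example also shows that the global constant $4\sqrt5$ cannot be replaced by a number below $4$.

I have not determined the exact optimal constants in A(a)–(c).

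## 7. Kernel Gram matrices

The eigenprojection inequality for kernel Gram matrices in [BP, Theorem 4.7] contains the factor $12\kappa$. It enters only through a deterministic bound on the left side of (13) below. This dependence can also be removed.

**Proposition 4.** *In the compact setting, if $\alpha<1/2$, then*
$$\|\hat H\hat P-HP-(EP+HS)\|\le\Big(\max\sigma+\frac\gamma2\Big)\frac{8\alpha^2}{1-2\alpha}.\tag{13}$$

**Proof.** Let $r=w/2$ and $\delta=2\alpha$. Let $\Gamma$ be the sum of the positively oriented circles whose diameters are the components $(a,b)$ of $\Omega_+\cap\mathbb R$. The endpoints lie outside $\Omega_+\cup\Omega_-$. Hence $|z-x|\ge r(x)$ for all $z\in\Gamma$ and $x\in\operatorname{spec}H$.

For one such circle,
$$\frac1{2\pi}\oint\frac{|dz|}{|z-x|^2}=\frac{b-a}{2|x-a||x-b|}.$$
If $x\in(a,b)$, this is at most $1/r(x)$. Otherwise it equals $\frac12\int_a^b(t-x)^{-2}dt$, and these terms sum to at most $1/r(x)$. With $\mathcal R_z=(z-H)^{-1}$, the spectral theorem gives
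$$\frac1{2\pi}\int_\Gamma\|r(H)^{1/2}\mathcal R_zv\|^2\,|dz|\le2\|v\|^2.\tag{14}$$

The operator $EP+HS$ is the derivative of $(H+tE)P(t)$ at $t=0$. By the resolvent identity, the operator in (13) therefore equals
$$\frac1{2\pi i}\int_\Gamma z\,\mathcal R_zE(z-\hat H)^{-1}E\,\mathcal R_z\,dz.$$
On $\Gamma$ we have $|z|\le\max\sigma+\gamma/2$, and (1) gives
$$\|r(H)^{-1/2}E(z-\hat H)^{-1}E\,r(H)^{-1/2}\|\le\frac{\delta^2}{1-\delta}.$$
Pair the integral with two unit vectors. The Cauchy–Schwarz inequality and (14) then give (13). $\square$

The proof of [BP, Theorem 4.7] works on the event $\alpha\le1/4$, under the assumption $\gamma\le\min\sigma$. There the right side of (13) is at most $24(\max\sigma)\alpha^2$. So that theorem holds with $12\kappa$ replaced by $\min\{12\kappa,24\}$.
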